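\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,paralist}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bdist}{\mathsf{bdist}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\vpa}{\mathcal{A}}
\newcommand{\Qin}{Q_{\mathit{in}}}
\newcommand{\Qf}{Q_{\mathit{f}}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\VPL}{\textsc{Vpl}}
\newcommand{\VPA}{\textsc{Vpa}}

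\title{Streaming Property Testing of Visibly Pushdown Languages\\ by Random Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fran\c{c}ois, Magniez, de Rougemont and Serre proved that every visibly pushdown language has a one-pass streaming $\eps$-tester, with one-sided error and memory $\mathrm{poly}((\log n)/\eps)$, for the balanced-edit distance. We give a short and self-contained proof of their theorem. For a fixed language and error probability, it also lowers the memory to $\Order((\log n)^2/\eps^3)$ bits.

The tester is the usual subset simulation of the automaton, except that old cells of the stack are erased at random. When it pops an erased cell, it allows for everything that this cell could have contained. The analysis is one induction on a potential function. It uses no tester for regular languages and no decomposition of the input into peaks.
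\end{abstract}

\section{Introduction}

A visibly pushdown automaton (\VPA) is a pushdown automaton in which each input letter dictates whether to push, to pop, or to leave the stack alone~\cite{AM04}. The corresponding languages (\VPL) encode the regular languages of unranked trees, and they model the validation of XML documents and of traces of recursive programs.

Two standard approaches to massive inputs fail on them. An exact streaming algorithm may need linear memory, even if it is randomized~\cite{FMRS16}. A property tester with random access may need polynomially many queries~\cite{PRR03}: for parentheses of two types under the Hamming distance, $\Omega(n^{2/5})$ queries are necessary~\cite{JPR26,Str26}.

A \emph{streaming property tester}~\cite{FKSV02} reads the whole input once, and only has to separate the words of the language from those that are $\eps$-far from it. Fran\c{c}ois, Magniez, de Rougemont and Serre~\cite{FMRS16} showed that the language of any $m$-state \VPA{} has such a tester, with one-sided error $\eta$ and memory
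\begin{equation}\label{eq:old}
\Order\big(m^5\,2^{3m^2}(\log n)^6(\log 1/\eta)/\eps^4\big).
\end{equation}
Their proof has four layers. The automaton is simulated with a stack of logarithmically many unfinished peaks. Each peak is turned into a weighted word for a finite automaton. That word is submitted to a query tester for weighted regular languages. Finally, the queries are supplied by a suffix sampling that must survive nested compressions. Bathie and Starikovskaya~\cite{BS21} designed a better tester for weighted regular languages, and deduced a memory bound of $\Order((\log n)^5(\log\log n)/\eps^3)$ for a fixed language. This is the best previous bound that we know of. In this paper we replace the four layers by one direct algorithm.

In Section~\ref{sec:exact}, we recall the exact simulation of a \VPA{}, which maintains a relation $R$ on the states. We define the \emph{closure} of $R$ as the set of transitions obtained by surrounding $R$ with an arbitrary context. Passing to the closure costs only a constant number of edit operations (\textbf{Lemma~\ref{lem:err}}).

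In Section~\ref{sec:erase}, we let this simulation erase its stack. A cell is kept with probability proportional to the length of the factor it summarizes, divided by its age, and it then protects a few cells below it. Only $\Order(\log n)$ cells remain (\textbf{Lemma~\ref{lem:memory}}). On popping an erased cell, the algorithm replaces $R$ by its closure. To see why this is sound, consider a piece of the input that may get lost, and ask whether it would have shrunk the closure of $R$. If not, losing it costs a constant number of edits. If so, losing it costs about its length, but keeping it removes a pair from the closure. That can happen at most $m^2$ times on the way from a letter to the whole input. A potential function balances this loss against this gain (\textbf{Proposition~\ref{prop:step}}). The result is a tester with memory $\Order(m^8\,2^{2m^2}(\log n)^2(\log 1/\eta)/\eps^3)$, which is within~\eqref{eq:old}, and which does not need to know $n$ in advance (\textbf{Theorem~\ref{thm:main}}).

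Several ingredients come from earlier work, although we prove everything we use. From~\cite{FMRS16} we keep the use of relations as neutral letters, the exponential bound on shortest witnesses, and the principle of sampling short matching factors according to weights. Our closure is reachability in their slicing automaton. That it seldom shrinks is a form of the observation of Alon, Krivelevich, Newman and Szegedy~\cite{AKNS00} that a run visits few strongly connected components. Sampling by age is familiar from reservoir and sliding-window sampling~\cite{Vit85,BDM02}. Our length estimates are a crude relative of exponential histograms~\cite{DGIM02} and of the suffix decompositions of~\cite{FMRS16}. Cutting a tree into small contexts and branching nodes is a standard device. What we add is the erasing algorithm and its analysis by a potential.

\section{Definitions and Preliminaries}\label{sec:prelim}

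Logarithms are in base $2$. A word $u$ has length $|u|$, letters $u(i)$ and factors $u[i,j]$. The empty word is $\lambda$.

\paragraph{Visibly Pushdown Automata.}
The alphabet $\Sigma$ is partitioned into \emph{push}, \emph{pop} and \emph{neutral} letters $\Sigma_+,\Sigma_-,\Sigma_=$, whose elements we always denote by $a$, $b$ and $c$ respectively. The \emph{height} of a word is its number of push letters minus its number of pop letters. A word is \emph{balanced} if it has height $0$ and no prefix of negative height. Its push and pop letters are then matched like parentheses. Every nonempty balanced word has the form $hc$ or $gahb$, with $g$ and $h$ balanced. A \emph{context} is a pair of words $(x,y)$ over $\Sigma$ such that $xy$ is balanced.

\begin{definition}[Visibly pushdown automaton~\cite{AM04}]
A \VPA{} $\vpa=(Q,\Sigma,\Gamma,\Qin,\Qf,\Delta)$ has finite sets $Q$ of states and $\Gamma$ of stack symbols, initial and final states $\Qin,\Qf\subseteq Q$, and transitions of three kinds, each going from a state $p$ to a state $q$. A transition $(p,a,q,\gamma)$ reads $a$ and pushes $\gamma$; a transition $(p,b,\gamma,q)$ reads $b$ and pops $\gamma$; a transition $(p,c,q)$ reads $c$ and ignores the stack.
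\end{definition}

For a balanced word $v$, let $T(v)$ be the set of pairs $(p,q)$ such that $\vpa$ can read $v$ from $p$ to $q$, starting and ending with an empty stack. The language $L$ of $\vpa$ consists of the balanced words $v$ such that $T(v)$ meets $\Qin\times\Qf$. We fix $\vpa$, and set $m=|Q|$ and $\Id=T(\lambda)$. As in~\cite{FMRS16}, the size of $\Sigma$ is a constant, and the input is assumed to be balanced, since a counter can check this.

\paragraph{Balanced-Edit Distance.}
A \emph{balanced edit} inserts or deletes either a neutral letter, at cost $1$, or a push letter together with its matching pop letter, at cost $2$. For balanced words $v$ and $w$, $\bdist(v,w)$ is the least total cost of turning $v$ into $w$. This is a metric, and for every context $(x,y)$,
\begin{equation}\label{eq:bdist}
\bdist(xvy,xwy)\le\bdist(v,w)\qquad\text{and}\qquad\bdist(xvy,v)\le|xy|.
\end{equation}
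A word $u$ is \emph{$\eps$-far} from $L$ if $\bdist(u,w)>\eps|u|$ for all $w\in L$.

\paragraph{Streaming Property Testers.}
We take the parameters in their usual ranges $0<\eps\le1$ and $0<\eta\le1/2$.

\begin{definition}[Streaming property tester~\cite{FKSV02,FMRS16}]
A \emph{streaming $\eps$-tester} for $L$ with \emph{one-sided error} $\eta$ is a randomized algorithm that reads its input once from left to right, always accepts the words of $L$, and rejects each word that is $\eps$-far from $L$ with probability at least $1-\eta$. Its \emph{memory} is the largest number of bits it stores in any execution on an input of length $n$.
\end{definition}

\section{Exact Algorithm}\label{sec:exact}

\subsection{Notations and Algorithm Description}

We allow any relation $R\subseteq Q\times Q$ to be used as an extra neutral letter, with a transition from $p$ to $q$ for each $(p,q)\in R$. This gives a meaning to expressions such as $T(xRy)$. Replacing a balanced factor $v$ of a word by the letter $T(v)$ does not change the value of $T$ on that word.

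Fix a balanced input $u$ of length $n$. For $0\le t\le n$, let $f_t$ be the longest balanced suffix of $u[1,t]$. We call these factors, taken with their positions, the \emph{forests} of $u$. Thus $f_n=u$, and every forest either starts at the beginning of $u$ or comes right after a push letter. There are three cases:
\begin{compactitem}
\item if $t=0$ or $u(t)$ is a push letter, then $f_t$ is empty;
\item if $u(t)=c$, then $f_t=f_{t-1}\,c$, and we call $f_{t-1}$ the \emph{child} of $f_t$;
\item if $u(t)=b$ matches $u(i)=a$, then $f_t=f_{i-1}\,a\,f_{t-1}\,b$, and we call $f_{i-1}$ and $f_{t-1}$ the \emph{children} of $f_t$.
\end{compactitem}
The \emph{descendants} of a forest are the forest itself and the descendants of its children. If $h$ is a descendant of $f$, then $f=xhy$ for a context $(x,y)$.

The classical simulation of $\vpa$ maintains $R=T(f_t)$, starting from $R=\Id$. On reading $c$, it sets $R\gets T(Rc)$. On reading $a$, it pushes a \emph{cell} containing $(R,a)$ and sets $R\gets\Id$. On reading $b$, it pops a cell $(S,a)$ and sets $R\gets T(SaRb)$. Its only defect is that the stack may hold linearly many cells.

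\subsection{Closure of a Relation}

Let $F$ be the union of the sets $T(w)$ over all balanced $w\in\Sigma^*$. From now on, \emph{relation} means subset of $F$. All the operations below preserve this property.

\begin{definition}
The \emph{closure} of a relation $R$ is $\cl R=\bigcup_{(x,y)}T(xRy)$, where $(x,y)$ ranges over all contexts. The \emph{error} of $R$ on a balanced word $v\in\Sigma^*$ is
\[
\err(v,R)=\max_{(p,q)\in R}\ \min\{\bdist(v,w) : w\in\Sigma^*\text{ balanced},\ (p,q)\in T(w)\},
\]
with $\err(v,\emptyset)=0$.
\end{definition}

Note that $\err(v,T(v))=0$ and that $\err(v,R)$ is nondecreasing in $R$. Since $(\lambda,\lambda)$ is a context and contexts can be nested, we have $R\subseteq\cl R$, and $R\subseteq\cl S$ implies $\cl R\subseteq\cl S$. Moreover,
\begin{equation}\label{eq:shrink}
T(SaRb)\subseteq\cl S\cap\cl R,
\end{equation}
because a run that crosses $S$, or $R$, can cross a balanced word of $\Sigma^*$ instead.

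\begin{fact}\label{fact:short}
Let $D=m^2\,2^{m^2}$. Every pair of $\cl R$ belongs to $T(xRy)$ for some context with $|xy|\le D$.
\end{fact}

\begin{proof}
Let $F_0=\Id$ and $F_{j+1}=F_j\cup\bigcup_cT(F_jc)\cup\bigcup_{a,b}T(F_jaF_jb)$. These sets increase to $F$, and each one determines the next, so $F_{m^2-1}=F$. By induction, every pair of $F_j$ lies in some $T(w)$ with $|w|\le2^{j+1}-2$. Hence every pair of $F$ has a witness $w$ of length at most $2^{m^2}$.

Any context is obtained by nesting elementary contexts $(w,\lambda)$, $(\lambda,w)$ and $(a,b)$, with $w$ balanced. Consider the graph on $Q\times Q$ with an edge from $\pi$ to $\pi'$ when $\pi'\in T(x\{\pi\}y)$ for an elementary context $(x,y)$. Then $\cl R$ is the set of vertices reachable from $R$. A shortest path has fewer than $m^2$ edges, and by the first paragraph each edge is given by a context of length at most $2^{m^2}$.
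\end{proof}

\begin{lemma}\label{lem:err}
For all balanced words $g,h$, contexts $(x,y)$ and relations $R,S$:
\begin{compactenum}[(1)]
\item $\err(xhy,T(xRy))\le\err(h,R)$, and $\err(gahb,T(SaRb))\le\err(g,S)+\err(h,R)$;
\item $\err(xhy,R)\le\err(h,R)+|xy|$;
\item $\err(h,\cl R)\le\err(h,R)+D$.
\end{compactenum}
\end{lemma}

\begin{proof}
For (1), take a run on $xRy$. Replace the letter $R$ by a word that has the transition used by the run and is within distance $\err(h,R)$ of $h$. Then apply~\eqref{eq:bdist}. For $SaRb$, do this for both relations. Item (2) follows from $\bdist(xhy,h)\le|xy|$. For (3), a pair of $\cl R$ lies in $T(xRy)$ for some context with $|xy|\le D$. By (1) it has a witness within distance $\err(h,R)$ of $xhy$, and $xhy$ is within distance $D$ of $h$.
\end{proof}

\section{Algorithm With Erasures}\label{sec:erase}

We use the parameters
\[
\delta=\frac{\eps}{8m^2},\qquad k=\Big\lceil\frac{32D}{\eps}\Big\rceil,\qquad K=\Big\lceil\frac{2k}{\delta}\Big\rceil .
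\]

\subsection{Sketching the Stack}

A cell that summarizes a long forest should be kept for a long time. We cannot remember where all pending forests start, but a rough estimate of their lengths is enough.

\begin{fact}\label{fact:weights}
A deterministic streaming algorithm with $\Order((\log n)^2)$ bits can produce, at each time $t$, an integer $\omega_t$ such that $|f_t|+2\le\omega_t\le4(|f_t|+1)$.
\end{fact}

\begin{proof}
Let $H(r)$ be the height of $u[1,r]$, with $H(r)=-1$ for $r<0$. Then $|f_t|\ge\ell$ if and only if $H\ge H(t)$ on the whole interval $[t-\ell,t]$. For each $j\ge0$, cut time into blocks of length $2^j$ starting at the multiples of $2^j$. Keep the minimum of $H$ on the previous block and on the elapsed part of the current one. (When $2^j>t$, these are $-1$ and $0$ and need no storage.) The two values tell whether $|f_t|\ge\ell_j$, where $\ell_j=2^j+(t\bmod2^j)$. Take the least $j$ with $|f_t|<\ell_j$, and output $\omega_t=2^{j+1}$. Then $|f_t|\le2^{j+1}-2$, and either $j=0$ or $|f_t|\ge\ell_{j-1}\ge2^{j-1}$.
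\end{proof}

The cell pushed at time $i$ has \emph{weight} $\omega_{i-1}$, and its \emph{age} at time $t$ is $t-i$. It is initially \emph{active}. At each age $s>K\omega$, an active cell of weight $\omega$ becomes inactive for good with probability $1/s$, using a fresh coin. As long as it is on the stack, the product of the factors $1-1/s$ telescopes to
\begin{equation}\label{eq:active}
\Pr(\text{the cell is active at age }s)=\min(1,K\omega/s).
\end{equation}
The weights and the times of pushes and pops depend on $u$ only, so distinct cells become inactive independently.

\begin{definition}
A cell is \emph{protected} if it is one of the $k$ topmost cells of the stack, or is active, or lies at most $k$ places below an active cell.
\end{definition}

Any cell that is not protected gets \emph{erased}: it still counts as a place in the stack, but its content is lost. We store only the height of the stack and the cells that are not erased, each with its place, push time, weight and activity bit.

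\subsection{The Algorithm}

Algorithm~\ref{algo} is the simulation of Section~\ref{sec:exact}, with lines~\ref{l:close}--\ref{l:erase} added.

\begin{algorithm}[ht]
\caption{Simulation of a \VPA{} with erasures}\label{algo}
\begin{algorithmic}[1]
\State $R\gets\Id$; the stack is empty
\For{each letter $u(t)$ of the stream}
  \State \textbf{if} $u(t)=c$ \textbf{then} $R\gets T(Rc)$
  \State \textbf{if} $u(t)=a$ \textbf{then} push an active cell $(R,a)$ of weight $\omega_{t-1}$; $R\gets\Id$
  \If{$u(t)=b$} pop the top cell
    \State \textbf{if} it contains $(S,a)$ \textbf{then} $R\gets T(SaRb)$
    \State \textbf{if} it is erased \textbf{then} $R\gets\cl R$\label{l:close}
  \EndIf
  \State each active cell of weight $\omega$ and age $s>K\omega$ becomes inactive with probability $1/s$
  \State erase every cell that is not protected\label{l:erase}
\EndFor
\State accept if and only if $R$ meets $\Qin\times\Qf$
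\end{algorithmic}
\end{algorithm}

For a forest $f=f_t$, let $R_f$ be the value of $R$ after $t$ letters.

\begin{fact}\label{fact:basic}
For every forest $f$:
\begin{compactenum}[(1)]
\item $T(f)\subseteq R_f$, with equality if $|f|\le k$;
\item $R_f$ depends only on the coins of the cells pushed in $f$.
\end{compactenum}
\end{fact}

\begin{proof}
The inclusion holds by induction, since by~\eqref{eq:shrink} line~\ref{l:close} only enlarges the result of the exact rule. If $|f|\le k$, the cells pushed in $f$ stay among the $k$ topmost ones, so none is erased. For (2), $R_f$ is determined by which of the cells pushed in $f$ get erased. The protection of such a cell depends only on that cell and on those above it, all of which are pushed in $f$.
\end{proof}

Our main result follows from two lemmas, proved in Section~\ref{sec:analysis}. Lemma~\ref{lem:memory} bounds the number of active cells, and Lemma~\ref{lem:robust} bounds the error of $R_u$.

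\begin{theorem}\label{thm:main}
The language $L$ of any \VPA{} with $m$ states has a streaming $\eps$-tester for the balanced-edit distance, with one-sided error $\eta$ and memory
\[
\Order\big(m^8\,2^{2m^2}(\log n)^2(\log1/\eta)/\eps^3\big).
\]
As $m^3\le2^{m^2}$, this implies the bound~\eqref{eq:old} of~\cite{FMRS16}.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{algo}, but stop and accept if at the end of some step $t$ more than $10K\log(2t)$ cells are active. Words of $L$ are always accepted, by Fact~\ref{fact:basic}(1).

Let $u$ be $\eps$-far from $L$. An early stop has probability at most $1/4$, by Lemma~\ref{lem:memory}. If $R_u$ meets $\Qin\times\Qf$, then $u$ is within distance $\err(u,R_u)$ of a word of $L$, so $\err(u,R_u)>\eps n$. This has probability at most $1/4$, by Lemma~\ref{lem:robust} and Markov's inequality. Hence $u$ is accepted with probability at most $1/2$. To get error $\eta$, run $\lceil\log1/\eta\rceil$ independent copies and reject if one of them does.

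An active cell protects at most $k+1$ cells, so each copy stores $\Order(kK\log n)=\Order(m^6\,2^{2m^2}(\log n)/\eps^3)$ cells, of $\Order(m^2+\log n)$ bits each. This dominates the memory needed for the weights, for the coins, and for the operations on relations (a closure is a search in the fixed graph from the proof of Fact~\ref{fact:short}).
\end{proof}

\subsection{Final Analysis}\label{sec:analysis}

In this section, Algorithm~\ref{algo} runs to the end of the input, with no early stop.

\begin{lemma}[Memory lemma]\label{lem:memory}
With probability at least $3/4$, at most $10K\log(2t)$ cells are active at the end of every step $t$.
\end{lemma}

\begin{proof}
Fix $t\ge1$. Let $s_1>s_2>\cdots$ be the ages of the cells on the stack, from bottom to top, and let $s_0=t$. The $l$th cell summarizes a forest of length $s_{l-1}-s_l-1$, so its weight is at most $4(s_{l-1}-s_l)$. Suppose that $s_l\ge1$. By~\eqref{eq:active} and the inequality $\min(1,z)\le\log(1+z)$ for $z\ge0$, this cell is active with probability at most
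\[
4K\min\Big(1,\frac{s_{l-1}-s_l}{s_l}\Big)\le4K\log\frac{s_{l-1}}{s_l}.
\]
These bounds telescope, and at most one cell has age $0$. So the number $N$ of active cells has mean $\mu\le1+4K\log t$. By independence, $\Exp\,2^N\le e^{\mu}\le4^\mu\le4t^{8K}$. Markov's inequality gives
\[
\Pr\big(N>10K\log(2t)\big)\le\frac{4t^{8K}}{(2t)^{10K}}\le\frac1{256\,t^2},
\]
and the sum over $t$ is less than $1/4$.
\end{proof}

We turn to the error. Let $\ex(R)=m^2-|\cl R|$ be the number of pairs excluded from the closure of $R$. The \emph{potential} is the error, minus a credit of $\delta$ per letter and per excluded pair:
\[
\Phi(v,R)=\err(v,R)-\delta\,|v|\,\ex(R),\qquad\text{and}\qquad\Phi(f)=\Phi(f,R_f)\ \text{ for a forest }f.
\]
If $R\subseteq\cl S$, then $\ex(R)\ge\ex(S)$, and $\err(v,R)\le\err(v,S)+D$ by Lemma~\ref{lem:err}(3). Therefore
\begin{equation}\label{eq:phi}
R\subseteq\cl S\quad\Longrightarrow\quad\Phi(v,R)\le\Phi(v,S)+D.
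\end{equation}

\begin{proposition}\label{prop:step}
Let $f$ be a forest.
\begin{compactenum}[(a)]
\item If $f=xhy$, where $h$ is a descendant of $f$ and $|xy|\le k$, then $\Exp\,\Phi(f)\le\Exp\,\Phi(h)+D$.
\item If $f=gahb$ has children $g$ and $h$, then $\Exp\,\Phi(f)\le\Exp\,\Phi(g)+\Exp\,\Phi(h)+D$.
\end{compactenum}
\end{proposition}

\begin{proof}
We treat the two cases together. In case (a), set $g=\lambda$, $R_g=\Id$ and $\Phi(g)=0$. In case (b), set $x=ga$ and $y=b$. In both cases $f=xhy$. Let $R^*$ be the relation that we would get from $R_g$ and $R_h$ if nothing more were lost:
\[
R^*=T(xR_hy)\ \text{ in case (a)},\qquad R^*=T(R_g\,a\,R_h\,b)\ \text{ in case (b)}.
\]
If $x$ is not empty, then it ends with a push letter, whose cell we call the \emph{guard}. Let $\ev$ be the event that the guard is active at age $|h|$, that is, until $h$ has been read. If $x$ is empty, let $\ev$ be the sure event. We first check two claims.

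\medskip\noindent
\emph{Claim 1: $R^*$ and $R_f$ are contained in $\cl{R_h}$, and $R_f=R^*$ when $\ev$ holds.}

In case (b), $R_f$ is $\cl{R_h}$ if the guard is erased and $R^*$ otherwise, so the claim follows from~\eqref{eq:shrink}.

In case (a), $R^*\subseteq\cl{R_h}$ by definition. Climb from $h$ to $f$, from child to parent. Each step goes from a forest $v$ to $vc$, to $vawb$ or to $wavb$. Here the forest $w$ lies within $x$ or $y$, so $R_w=T(w)$ by Fact~\ref{fact:basic}(1). In a step of the second form, the cell of $a$ stays among the $k$ topmost ones and is not erased. The relation of the parent is therefore
\[
T(R_vc),\qquad T(R_vawb),\qquad\text{or}\qquad T(waR_vb),
\]
except that it is $\cl{R_v}$ in a step of the third form whose cell is erased. It is always contained in $\cl{R_v}$, and so $R_f\subseteq\cl{R_h}$. Now assume $\ev$, and consider the cell of $a$ in a step of the third form. While $x$ or $y$ is being read, all the cells above it come from $x$ or $y$, so it is among the $k$ topmost ones. While $h$ is being read, it is the guard or lies at most $k$ places below the guard. Hence it is never erased, and the steps compose to $R_f=T(xR_hy)$.

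\medskip\noindent
\emph{Claim 2: $\ev$ is independent of $(R_g,R_h)$, and either $\Pr(\ev)=1$ or $\Pr(\ev)\cdot\delta|h|\ge2|xy|$.}

We may assume that there is a guard. It is pushed neither in $g$ nor in $h$, so Fact~\ref{fact:basic}(2) gives independence. Its weight $\omega$ satisfies $|xy|\le k\omega$, because $|xy|\le k$ in case (a) and $|xy|=|g|+2\le\omega$ in case (b). Thus $K\omega\ge2|xy|/\delta$, and~\eqref{eq:active} proves the claim.

\medskip
Now condition on $(R_g,R_h)$. This fixes $R^*$ and $B=\Phi(g)+\Phi(h)$, and it suffices to show that the conditional expectation of $\Phi(f)$ is at most $B+D$. Lemma~\ref{lem:err}(1) gives $\err(f,R^*)\le\err(g,R_g)+\err(h,R_h)$. We also have $|f|\ge|g|+|h|$, and in case (b) we have $\ex(R^*)\ge\ex(R_g)$ by~\eqref{eq:shrink}. Hence, in both cases,
\begin{equation}\label{eq:star}
\Phi(f,R^*)\le B-\delta|h|\,\big(\ex(R^*)-\ex(R_h)\big).
\end{equation}
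By Claim~1, $\cl{R^*}\subseteq\cl{R_h}$, which leaves two possibilities.
\begin{itemize}
\item \emph{The closure does not shrink: $\cl{R^*}=\cl{R_h}$.} Then $R_f\subseteq\cl{R^*}$, whether or not $\ev$ holds. By~\eqref{eq:phi} and~\eqref{eq:star}, $\Phi(f)\le B+D$.

\item \emph{The closure shrinks: $\ex(R^*)\ge\ex(R_h)+1$.} If $\ev$ holds, then $\Phi(f)\le B-\delta|h|$ by~\eqref{eq:star}. If it fails, we use $R_f\subseteq\cl{R_h}$, then Lemma~\ref{lem:err}(2), and finally $\Phi(g)\ge-\delta m^2|g|\ge-|xy|$, to get
\[
\Phi(f)\le\Phi(f,R_h)+D\le\Phi(h)+|xy|+D\le B+D+2|xy|.
\]
The conditional expectation is thus at most $B+D+(1-\Pr(\ev))\cdot2|xy|-\Pr(\ev)\cdot\delta|h|$. By Claim~2, this is at most $B+D$.\qedhere
\end{itemize}
\end{proof}

It remains to see that $u$ can be built in $\Order(n/k)$ such steps.

\begin{lemma}[Robustness lemma]\label{lem:robust}
$\Exp\,\err(u,R_u)\le\eps n/4$.
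\end{lemma}

\begin{proof}
Let $\beta(v)=\max(0,\,2|v|/k-1)$. We show by induction on $|f|$ that $\Exp\,\Phi(f)\le2D\beta(f)$ for every forest $f$. If $|f|\le k$, then $R_f=T(f)$, so $\Phi(f)\le0$.

Otherwise, let $z$ be a shortest descendant of $f$ with $|z|>|f|-k$. Then $f=xzy$ with $|xy|<k$, the forest $z$ is not empty, and its children have length at most $|f|-k$. If $z=hc$, apply Proposition~\ref{prop:step}(a) to $f=x\cdot h\cdot cy$ and set $g=\lambda$. If $z=gahb$, apply part (a) to $f=xzy$ and then part (b) to $z$. Either way, the induction hypothesis gives
\[
\Exp\,\Phi(f)\le2D\,\big(1+\beta(g)+\beta(h)\big).
\]
We check that $1+\beta(g)+\beta(h)\le\beta(f)$. If $\beta(g)$ and $\beta(h)$ are both positive, this follows from $|g|+|h|\le|f|$. If exactly one is positive, it follows from $|g|,|h|\le|f|-k$. If neither is, it follows from $|f|>k$. This completes the induction.

Taking $f=u$ and using $\ex(R_u)\le m^2$, we conclude that
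\[
\Exp\,\err(u,R_u)\le\Exp\,\Phi(u)+\delta m^2n\le\frac{4Dn}{k}+\frac{\eps n}{8}\le\frac{\eps n}{4}.\qedhere
\]
\end{proof}

\end{document}
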